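\documentclass[oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{ques}[thm]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The strong version of Cobham's theorem with one quantifier alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ and $\ell$ be multiplicatively independent, and let $X\subseteq\N^m$ and $Y\subseteq\N^n$ be recognizable in bases $k$ and $\ell$ respectively, with neither set definable in Presburger arithmetic. Hieronymi and Schulz proved that the theory of $(\N,+,X,Y)$ is undecidable. We prove that for every such pair already the $\exists\forall$-fragment is undecidable. This was known for the powers of $k$ and $\ell$, and the number of quantifier blocks is optimal. The main step is a dichotomy: existential formulas in $X$ either define the powers of $k$, or express divisibility by a given power of $k$ on arbitrarily long intervals.
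\end{abstract}

\maketitle

\section{Introduction}

Two integers $k,\ell\geq 2$ are \textbf{multiplicatively independent} if $\log k/\log \ell$ is irrational. A set $X\subseteq \N^m$ is \textbf{$k$-recognizable} when the base-$k$ expansions of its elements form a regular language; see \cite{AS,BHMV} for background. By the theorem of Cobham \cite{Cobham} and Sem\"enov \cite{Semenov}, a set recognizable in two such bases is definable in \textbf{Presburger arithmetic} $(\N,+)$. Following work of Villemaire \cite{Villemaire} and B\`es \cite{Bes}, Hieronymi and Schulz \cite[Theorem A]{HS} strengthened this: two non-Presburger sets, one recognizable in each base, always have an undecidable theory over $(\N,+)$. We show that a single quantifier alternation is always enough. The \textbf{$\exists\forall$-fragment} of a theory consists of its sentences of the form $\exists \bar x\,\forall \bar y\,\varphi$ with $\varphi$ quantifier-free.

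\begin{thmA}
Let $k,\ell\geq 2$ be multiplicatively independent. Suppose that $X\subseteq\N^m$ is $k$-recognizable, that $Y\subseteq \N^n$ is $\ell$-recognizable, and that neither is definable in $(\N,+)$. Then the $\exists\forall$-fragment of $\mathrm{FO}(\N,+,X,Y)$ is undecidable.
\end{thmA}

\noindent Earlier work on the number of quantifier blocks concerns the sets of powers $X=k^\N$ and $Y=\ell^\N$. For this pair the construction in \cite{HS} uses four blocks. Karimov, Luca, Nieuwveld, Ouaknine and Worrell \cite{KLNOW} lowered this to three and proved that the existential fragment is decidable. Thus Theorem A is false with one block in place of two. Reid recently settled the remaining case.

\begin{fact}[{\cite[Theorem A]{Reid}}]\label{fact:reid}
Let $k,\ell\geq 2$ be multiplicatively independent. It is undecidable whether a given sentence
\[
\exists \bar x\in(\ell^\N)^2\ \forall \bar y\in(\ell^\N)^5\ \forall \bar z\in (k^\N)^2\ \varphi(\bar x,\bar y,\bar z),
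\]
with $\varphi$ quantifier-free in the language $\{0,1,<,+\}$, holds in $\Z$.
\end{fact}

\noindent In \cite{HS} the general case is reduced to that of powers by B\`es' theorem \cite[Theorem 3.1]{Bes} that $k^\N$ is definable in $(\N,+,X)$. This reduction does not preserve the number of blocks. To transfer Fact \ref{fact:reid} in this way one needs an \emph{existential} definition of $k^\N$, and there may be none (Example \ref{ex:val}). Our second theorem provides a substitute. Write $\cZ$ for $(\Z,<,+,-,0,1)$.

\begin{thmB}
Let $k\geq 2$, and let $X\subseteq\Z^m$ be $k$-recognizable and not definable in $\cZ$. Then $k^\N$ is $\exists\forall$-definable in $(\cZ,X)$. Moreover, at least one of the following holds:
\begin{enumerate}
\item $k^\N$ is existentially definable in $(\cZ,X)$;
\item there is an existential formula $\delta(y,q,N)$ of $(\cZ,X)$ such that for all $q\leq N$ in $k^\N$ and all $y\in[0,N]$,
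\[
\delta(y,q,N)\text{ holds if and only if } q\mid y.
\]
\end{enumerate}
\end{thmB}

\noindent The closest earlier result is a dichotomy of Bell, Block Gorman and Schulz \cite{BBS}: a $k$-recognizable subset of $\N$ either is definable in $(\N,+,k^\N)$ or defines all $k$-recognizable sets. It concerns arbitrary first-order definitions, whereas Theorem B controls the quantifiers and holds in every dimension. We borrow from \cite{BBS} the idea of passing from a Cantor-like set to all integers by taking boundedly many sums. As in \cite{MV,Bes}, we use Muchnik's criterion \cite{Muchnik} to find a place where $X$ is not periodic.

\medskip\noindent Here is an outline of the proof. If the places where $X$ is not periodic are sparse, we obtain (1). Otherwise some non-periodic part of $X$ recurs along a Cantor set. Comparing it with a translate of itself produces sets with long gaps, and the endpoints of these gaps avoid a fixed block of digits. By compactness, a \emph{fixed} number of translates of the set of endpoints then forces the last digits of a number to be almost all zero. This leads to (2). If both $X$ and $Y$ satisfy (1), Theorem A follows from Fact \ref{fact:reid}, and this is our only use of that fact. In all other cases we encode Hilbert's tenth problem in the remainders of powers of $\ell$ modulo powers of $k$.

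\subsection*{Notation} We have $0\in\N$, and definability is without parameters. The maximum norm of $z\in\Z^m$ is $\|z\|$. We put $\T=\R/\Z$ and write $|\beta|_\T$ for the distance from $\beta$ to the nearest integer. The value of a word $w$ of digits is $[w]$, with the most significant digit first unless we say otherwise. The \textbf{last $v$ digits} of $y\in\N$ are the word of length $v$ whose value is $y\bmod k^v$. A \textbf{component} of an automaton is a strongly connected component.

\section{Recognizable sets and sparse sets}

We work over $\cZ$. This is harmless, since an $\exists\forall$-sentence of $(\cZ,X,Y)$ translates effectively into one of $(\N,+,X,Y)$. Indeed, write each variable as a difference of two natural numbers. Over $\N$, the relation $s<t$ is $\forall z\,(s\neq t+z)$, and $s\leq t$ is $s<t+1$. For tuples, $s-t\notin X$ is $\forall z\,(s=t+z\to z\notin X)$, while $s-t\in X$ is $t\leq s\wedge\forall z\,(s=t+z\to z\in X)$. So every literal becomes universal. The constants $0$ and $1$ have universal definitions and can be introduced in the first block.

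Both the existentially definable sets and the $\exists\forall$-definable sets are closed under finite unions, finite intersections and projections. In existential formulas we freely use congruences with constant moduli and affine maps with rational coefficients.

A subset of $\Z^m$ is $k$-recognizable if its part in each orthant is $k$-recognizable after changing signs. A function on $\Z^m$ with finite range is $k$-recognizable if its fibers are, and in a structure we represent it by its fibers. We use the following standard facts.

\begin{fact}[see \cite{AS,BHMV}]\label{fact:basic}
\begin{enumerate}
\item Every set definable over $\cZ$ from $k$-recognizable sets, such as $k^\N$, is $k$-recognizable. For $r\geq 1$, the $k$-recognizable sets and the $k^r$-recognizable sets coincide.
\item If $F$ is a $k$-recognizable function on $\Z^m$, then its \textbf{kernel}, the set of all functions $x\mapsto F(k^vx+c)$ with $v\in\N$ and $c\in[0,k^v)^m$, is finite.
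\end{enumerate}
\end{fact}

\begin{lem}\label{lem:pump}
Let $P\subseteq\Z^n\times\Z^m$ be $k$-recognizable.
\begin{enumerate}
\item If $n=1$ and the projection of $P$ to $\Z$ contains infinitely many powers of $k$, then there are $v_0\geq 0$, $r\geq 1$ and an affine map $f:\Q\to\Q^m$ with $(q,f(q))\in P$ for all $q\in k^{v_0+r\N}$.
\item There is $c$ such that whenever $(x,z)\in P$, there is $z'$ with $(x,z')\in P$ and $\|z'\|\leq c\max(1,\|x\|)$.
\end{enumerate}
\end{lem}
\begin{proof}
Work in one orthant. For (1), take $(k^v,z)\in P$ with $v$ larger than the number of states of an automaton for $P$, and repeat a cycle that occurs while the last $v$ digits are read. For (2), delete cycles that occur while leading zeros of $x$ are read.
\end{proof}

\noindent A set $S\subseteq \Z^m$ is \textbf{sparse} if the number of its elements of norm less than $k^n$ is bounded by a polynomial in $n$.

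\begin{lem}\label{lem:sparse}
Let $S\subseteq\N$ be infinite, sparse and $k$-recognizable. Then $k^\N$ is defined in $(\cZ,S)$ by an existential formula in which $S$ occurs only positively.
\end{lem}
\begin{proof}
In this proof words are read from the least significant digit. Take a deterministic automaton for the expansions, without leading zeros, of the elements of $S$. Delete the states that lie on no accepting path. As $S$ is sparse, no state has two different closed walks of the same length. So every component containing an edge is a simple cycle. As $S$ is infinite, there is such a cycle, and we choose one from which no other cycle can be reached. Let $u$ lead to a state on it, let $w$ be the label of the cycle at that state, and put $r=|w|$.

The accepted words beginning with $u$ are the words $uw^nu'$, where $n\in\N$ and $u'$ ranges over a finite non-empty set. Such a word has value $\alpha_{u'}k^{rn}+\beta$, with rational $\alpha_{u'}>0$ and with $\beta$ independent of $u'$. Let $\alpha$ be one of the $\alpha_{u'}$, and put
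\[
S'=\{t\geq 1\ :\ \alpha t+\beta\in S,\ \ \alpha t+\beta\geq k^{|u|},\ \ \alpha t+\beta\equiv [u] \bmod k^{|u|}\}.
\]
Then $S'$ contains $k^{rn}$ for all $n\geq 1$. Moreover there is $B$ such that each element of $S'$ has the form $(a/b)k^n$ with integers $1\leq a,b\leq B$ and $n\geq 0$.

Choose a multiple $R$ of $2r$ with $Bk^{R/2}<k^R-1$, and let $S''=\{t\in S':t\equiv 1\bmod k^R-1\}$. Suppose that $t=(a/b)k^n\in S''$, and let $j=n\bmod R$. Modulo $k^R-1$ we have $ak^j\equiv b$ and $a\equiv bk^{R-j}$. In one of these congruences both sides lie in $[1,Bk^{R/2}]$, so that one is an equality. Hence $t\in k^\N$. We conclude that $k^{R+R\N}\subseteq S''\subseteq k^\N$. Therefore $y\in k^\N$ if and only if $k^iy\in S''$ for some $i\in[0,2R]$.
\end{proof}

\begin{lem}\label{lem:EA}
If a $k$-recognizable set $X$ satisfies (2) of Theorem B, then $k^\N$ is $\exists\forall$-definable in $(\cZ,X)$.
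\end{lem}
\begin{proof}
Take a deterministic automaton, with $\kappa$ states say, that reads the most significant digit first and recognizes the triples in $\N^3$ satisfying $\delta$. For fixed $q,N,i\in\N$, the set
\begin{equation}\label{eq:block}
\{c\in[0,k^i)\ :\ \delta(jk^i+c,q,N)\}
\end{equation}
depends only on the state reached before the last $i$ digits are read. So it takes at most $\kappa$ values as $j$ runs through $\N$.

Let $S$ be the set of all $q\geq 1$ for which there is $N\geq 0$ with
\[
\bigwedge_{j=0}^{\kappa}\delta(jq,q,N)\ \wedge\ \forall y\in[0,(\kappa+1)q)\ \Big(\delta(y,q,N)\to\bigvee_{j=0}^{\kappa}y=jq\Big).
\]
This set is $\exists\forall$-definable and $k$-recognizable, and it contains $k^\N$. Suppose that $q\in S$ and $k^i\leq q<k^{i+1}$. The points $0,q,\dots,\kappa q$ lie in different intervals of the form $[jk^i,(j+1)k^i)$, and each is the only solution of $\delta$ in its interval. Two of the corresponding sets \eqref{eq:block} agree, so two of the points are congruent modulo $k^i$. Thus $k^i\mid \kappa!\,q$. It follows that $S$ has at most $k\cdot\kappa!$ elements in $[k^i,k^{i+1})$. Now apply Lemma \ref{lem:sparse}.
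\end{proof}

\section{A consequence of recurrence}

In this section we fix a $k$-recognizable function $\Psi$ on $\Z^m$ and a non-zero vector $e\in\Z^m$. Let $C$ be the set of natural numbers all of whose base-$k$ digits are $0$ or $1$, and put $b=k-1$. Every natural number is a sum of $b$ elements of $C$.

Let $I\subseteq k^\N$. We call a family $(S_q)_{q\in I}$ of subsets of $\N$ \textbf{existential} if one existential formula $\theta(y,q)$ of $(\cZ,\Psi)$ defines $S_q$ for every $q\in I$. Nothing is required of $\theta$ when $q\notin I$. The aim of the section is the following statement.

\begin{prop}\label{prop:rec}
Suppose that $\Psi$ has no non-zero period, and that
\begin{equation}\label{eq:rec}
\Psi(z+tqe)=\Psi(z)\qquad\text{whenever } q\in k^\N,\ t\in C,\ \|z\|\leq q.
\end{equation}
Then the family $(q\N)_{q\in k^\N}$ is existential.
\end{prop}

\noindent This is in the spirit of Moss\'e's recognizability theorem for substitutions \cite{Mosse}. The point here is that the number of values of $\Psi$ that may be inspected does not grow with $q$. We first note that it suffices to treat some of the powers of $k$.

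\begin{lem}\label{lem:base}
If $(q\N)_{q\in k^{v_0+r\N}}$ is existential for some $v_0\geq 0$ and $r\geq 1$, then so is $(q\N)_{q\in k^\N}$.
\end{lem}
\begin{proof}
Given $q\in k^\N$, there is a unique $i\in[0,r)$ with $k^iq\equiv 1\bmod k^r-1$, and for this $i$ we have $k^{v_0+i}q\in k^{v_0+r\N}$. Now $q\mid y$ if and only if $k^{v_0+i}q\mid k^{v_0+i}y$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rec}}
Assume the hypotheses of the proposition. By Lemma \ref{lem:base} we may replace $k$ by a power, and we will do so twice. The set $C$ and the number $b$ keep their present meaning. We call a family $(S_q)_{q\in k^\N}$ \textbf{recurrent} if for every $A\geq 1$ there is $M\geq 1$ such that
\[
y\in S_q\iff y+Mtq\in S_q\qquad\text{for all } q\in k^\N,\ t\in C,\ y\in[0,Aq].
\]
The first step produces sets with long gaps.

\begin{lem}\label{lem:gaps}
After replacing $k$ by a power, there is a recurrent family $(E_q)_{q\in k^\N}$ such that $(E_q)$ and $(\N\setminus E_q)$ are existential, and $E_q\cap[0,q]=\{0\}$ for every $q\in k^\N$.
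\end{lem}
\begin{proof}
Write $x\approx x'$ if $\Psi(k^vx+c)=\Psi(k^vx'+c)$ for all $v\in\N$ and all $c$ with $\|c\|\leq(1+\|e\|)k^v$. The functions $x\mapsto\Psi(k^vx+c)$ that occur here are bounded translates of elements of the kernel. Hence $\approx$ has finitely many classes, say $\kappa$. Put $D=\kappa!$.

Fix $v\in\N$. Since $\Psi$ has no non-zero period, there is $z$ with $\Psi(z)\neq\Psi(z+Dk^ve)$. Write $z=k^vx+c$ with $c\in[0,k^v)^m$. Two of the points $x+je$ with $D\leq j\leq D+\kappa$ are equivalent, say $x+je\approx x+(j+h)e$ with $1\leq h\leq\kappa$. Thus the equation
\[
\Psi(z+se)=\Psi(z+(s+hk^v)e)
\]
holds for $jk^v\leq s\leq(j+1)k^v$. It fails for some $s\in[0,Dk^v)$, by the choice of $z$ and because $h\mid D$. Let $s<jk^v$ be maximal such that it fails, and put $z'=z+se$. Then
\begin{equation}\label{eq:gap}
\{y\in[0,k^v]\ :\ \Psi(z'+ye)\neq\Psi(z'+(y+hk^v)e)\}=\{0\}.
\end{equation}

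Fix a value of $h$ that occurs for infinitely many $v$. The pairs $(k^v,z')$ satisfying \eqref{eq:gap} form a $k$-recognizable set. By Lemma \ref{lem:pump}(1) there are $v_0$, $r$ and an affine map $f$ such that \eqref{eq:gap} holds with $z'=f(k^v)$ for all $v\in v_0+r\N$. For $q\in k^{r\N}$, put
\[
E_q=\{y\in\N\ :\ \Psi(f(k^{v_0}q)+ye)\neq\Psi(f(k^{v_0}q)+(y+hk^{v_0}q)e)\}.
\]
Only recurrence remains to be checked. Given $A$, there is $M\in k^\N$ such that both arguments of $\Psi$ above have norm at most $Mq$ whenever $y\in[0,Aq]$. Apply \eqref{eq:rec} with $Mq$ in place of $q$.
\end{proof}

\noindent We attach an automaton to each existential family $(S_q)_{q\in k^\N}$. The set $\{(q,y):q\in k^\N,\ y\in S_q\}$ is $k$-recognizable. Take a complete deterministic automaton for it that reads the most significant digit first and ignores leading zeros. Let $s_j$ be the state reached after reading $(1,j)$, and keep only the transitions on which the first digit is $0$. The result is a complete deterministic automaton over $\{0,\dots,k-1\}$ such that, for all $j\in\N$ and all words $w$,
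\begin{equation}\label{eq:aut}
jk^{|w|}+[w]\in S_{k^{|w|}}\iff w\text{ is accepted from }s_j.
\end{equation}

\begin{lem}\label{lem:thin}
There are a word $u$ and an existential recurrent family $(S_q)_{q\in k^\N}$ such that $0\in S_q$ for all large $q$, and $u$ is never a factor of the last $v$ digits of an element of $S_{k^v}$.
\end{lem}
\begin{proof}
Consider the automaton of the family $(E_q)$ from Lemma \ref{lem:gaps}. Call a component terminal if no edge leaves it. Treating the states one after another, we find a word $u_0$ that leads every state into a terminal component. Each terminal component has a period $\pi$ and splits into $\pi$ cyclically ordered classes. If $n_0$ is large enough, then in every terminal component each state is joined by a path of length $n_0$ to each state whose class is $n_0$ steps ahead. Fix such an $n_0$. It has the following property.
\begin{itemize}
\item[($\dagger$)] If $s$ lies in a terminal component and some word of length $n\geq n_0$ is accepted from $s$, then every word of length $n-n_0$ is a prefix of a word of length $n$ accepted from $s$.
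\end{itemize}
Put $u=u_00^{n_0+1}$, $R=2k^{n_0}$ and
\[
S_q=\{y\in E_q\ :\ y+1,\dots,y+R\notin E_q\}.
\]
This family is existential and recurrent, and $0\in S_q$ for $q\geq R$.

Suppose that the last $v$ digits of $y\in E_{k^v}$ are $w_1u_0w$, where $w$ begins with $0^{n_0+1}$. Let $w'$ be $w$ without its last $n_0$ letters. Since $w'$ begins with $0$, there is a word of the same length with value $[w']+1$. Apply ($\dagger$) to this word and to the state reached after $w_1u_0$. We obtain $y'\in E_{k^v}$ with $\lfloor y'/k^{n_0}\rfloor=\lfloor y/k^{n_0}\rfloor+1$. Then $0<y'-y<R$, and so $y\notin S_{k^v}$.
\end{proof}

\noindent The next lemma is the central step. It shows that finitely many translates of $S_q$ control almost all digit positions at once.

\begin{lem}\label{lem:tests}
After replacing $k$ by a power, there are integers $B,D,M\geq 1$, a set $I$ of the form $k^{v_0+r\N}$ and an existential family $(T_q)_{q\in I}$ such that for every $q=k^v\in I$:
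\begin{enumerate}
\item $MqC\subseteq T_q$;
\item if $y\in T_q$, then $|Dy/k^p|_\T<1/(4b)$ for all but at most $B$ values of $p\in[1,v]$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the automaton of the family $(S_q)$ from Lemma \ref{lem:thin}. Passing from $k$ to $k^r$ replaces the edge relation by its $r$-th power, and some power of a relation on a finite set is idempotent. The conclusion of Lemma \ref{lem:thin} survives this change, with a new word $u$. We may therefore assume:
\begin{itemize}
\item[($\ddagger$)] If there is a path of positive length from $s$ to $s'$, then there is one of every positive length.
\end{itemize}

Call a state useful if it can be reached from some $s_j$ and can reach an accepting state. Let $\Sigma\subseteq\T$ be the set of all $\sum_{i\geq 1}d_ik^{-i}$ such that $d_1d_2\cdots$ labels an infinite path inside a single component of useful states. This set is compact. It is non-empty, since $0\in S_q$ for large $q$. By \eqref{eq:aut}, no path of useful states is labelled $u$. Hence $\Sigma$ omits the point whose only expansion is $u010101\cdots$, and $\Sigma\neq\T$.

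The set $H=\{\beta\in\T:\beta+\Sigma\subseteq\Sigma\}$ is a closed subsemigroup of $\T$ and thus a closed subgroup. It is proper because $\emptyset\neq\Sigma\neq\T$. So it is finite, say of order $D$. By compactness there is $n\geq 1$ such that for all $\beta\in\T$:
\begin{equation}\label{eq:compact}
\text{if every point of }\beta+\Sigma\text{ is within }2k^{-n}\text{ of }\Sigma,\text{ then }|D\beta|_\T<1/(4b).
\end{equation}
Indeed, a limit point of counterexamples for $n=1,2,\dots$ would be an element of $H$ with $D\beta\neq 0$.

We now choose the translates. Let $w$ be a word of length $n$ that labels a path inside a component of useful states, starting at $s$ say, and let $i\in[1,n+1]$. By ($\ddagger$) we can fix
\begin{itemize}
\item a letter $a$ such that $wa$ leads from $s$ back to $s$,
\item a number $j$ and a word $w_1$ of length $i$ that leads from $s_j$ to $s$,
\item a word $w_2$ of length $2n+2-i$ that is accepted from $s$.
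\end{itemize}
Let $I$ consist of the numbers $q=k^v$ with $v=(n+1)(\tau+2)$ and $\tau\in\N$. For such $q$, put
\[
c_{w,i}(q)=jq+[w_1(wa)^\tau w_2].
\]
We call these numbers the \textbf{tests}. There are finitely many of them, and each is an affine function of $q$. They belong to $S_q$ by \eqref{eq:aut}, and they lie in $[0,Aq]$ for some constant $A$. Define
\[
T_q=\{y\in\N\ :\ y+c\in S_q\text{ for every test }c\}.
\]
This family is existential, and (1) holds because $(S_q)$ is recurrent.

For (2), number digit positions so that position $p$ has weight $k^p$. Given $w$ and $p\in[2n+2,v-1]$, there is $i$ such that the digits of $c_{w,i}(q)$ in positions $p-1,\dots,p-n$ form the word $w$. Therefore, for such $p$,
\begin{equation}\label{eq:dense}
\text{for every }\sigma\in\Sigma\text{ there is a test }c\text{ with }|c/k^p-\sigma|_\T\leq k^{-n}.
\end{equation}
Let $y\in T_q$ and let $c$ be a test. The last $v$ digits of $y+c$ label a path of useful states. The number of times this path changes component is less than the number of states. So, for all but boundedly many $p\in[n,v]$, the digits in positions $p-1,\dots,p-n$ label a path inside one component. Such a path extends to an infinite path inside that component, and hence
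\begin{equation}\label{eq:near}
(y+c)/k^p\text{ is within }k^{-n}\text{ of }\Sigma.
\end{equation}
Consequently there is $B$, independent of $y$ and $q$, such that for all but at most $B$ values of $p\in[1,v]$ we have \eqref{eq:dense}, as well as \eqref{eq:near} for every test. For these $p$, every point of $y/k^p+\Sigma$ is within $2k^{-n}$ of $\Sigma$. Now (2) follows from \eqref{eq:compact}.
\end{proof}

\noindent We can now complete the proof of Proposition \ref{prop:rec}. Put $g=3bB+1$. For $q=k^v\in I$, let $T_q'$ be the set of sums of $b$ elements of $T_q$, and let
\[
T_q''=\{y\in\N\ :\ \lambda y\in T_q'\text{ for }\lambda=1,\dots,k^g\}.
\]
Both families are existential, and both sets contain $Mq\N$. If $y\in T'_q$, then $|Dy/k^p|_\T<1/4$ for all but at most $bB$ values of $p\in[1,v]$.

We claim that $q\mid k^gDy$ for every $y\in T_q''$. Suppose not, and let $p_0$ be maximal with $k^{p_0}\mid Dy$. Then $p_0+g<v$. For each $p\in[p_0+1,p_0+g]$, the element $Dy/k^p$ of $\T$ is non-zero and its order divides $k^g$. As $\lambda$ runs through $1,\dots,k^g$, the multiple $\lambda Dy/k^p$ therefore runs evenly through a non-trivial finite subgroup of $\T$. In a subgroup of order $d\geq 2$, at least $\lfloor d/2\rfloor\geq d/3$ elements $\beta$ satisfy $|\beta|_\T\geq 1/4$. By averaging, there is $\lambda$ such that $|\lambda Dy/k^p|_\T\geq 1/4$ for at least $g/3>bB$ values of $p$. This contradicts $\lambda y\in T_q'$ and proves the claim.

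With $D'=k^gD$ we have shown that $D'Mq\N\subseteq D'T_q''\subseteq q\N$. Hence
\[
q\N=D'T_q''+\{0,q,\dots,(D'M-1)q\}
\]
for all $q\in I$, and Lemma \ref{lem:base} finishes the proof. \qed

\section{Defining powers and divisibility}

In this section we prove Theorem B. A function $F$ is \textbf{$h$-periodic on} a set $W\subseteq\Z^m$ if $F(z)=F(z+h)$ whenever $z,z+h\in W$. We apply this term to sets through their characteristic functions. For $X\subseteq\Z^m$, a finite non-empty set $V\subseteq\Z^m\setminus\{0\}$ and $\rho\in\N$, put
\[
Z(X,V,\rho)=\{z\in\Z^m\ :\ \text{for no }h\in V\text{ is }X\ h\text{-periodic on }z+[-\rho,\rho]^m\}.
\]
A \textbf{section} of $X$ is obtained by fixing the value of one coordinate. The next lemma is one direction of Muchnik's criterion \cite{Muchnik}. Since formulations vary, we include a proof.

\begin{lem}\label{lem:muchnik}
If every section of $X$ is definable in $\cZ$, and $Z(X,V,\rho)$ is finite for every $\rho$, then $X$ is definable in $\cZ$.
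\end{lem}
\begin{proof}
We use induction on $|V|$. Pick $h\in V$, and put $X^+=\{z\in X:z+h\notin X\}$ and $X^-=\{z\notin X:z+h\in X\}$. If $V=\{h\}$, these sets are finite. Otherwise $Z(X^\pm,V\setminus\{h\},\rho)\subseteq Z(X,V,\rho+\|h\|)$, and the sections of $X^\pm$ are definable. In both cases $X^+$ and $X^-$ are definable in $\cZ$.

Choose $i$ with $h_i\neq 0$. Every line $z+\Z h$ meets the slab $0\leq z_i<|h_i|$ in one point, and the part of $X$ in this slab is definable. Walk from $z$ to the slab in steps of $\pm h$. The sets $X^\pm$ record where, and in which direction, membership in $X$ changes. So the first change on the way decides whether $z\in X$, and if there is no change, the endpoint decides. This is a definition of $X$ in $\cZ$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lem:EA} it suffices to prove that (1) or (2) holds. The sections of $X$ are $k$-recognizable and quantifier-free definable in $(\cZ,X)$. By induction on $m$, we may assume that all of them are definable in $\cZ$.

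Let $\Phi(x)$ be the tuple of the values at $x$ of all functions in the kernel of the characteristic function of $X$. The fibers of $\Phi$ are quantifier-free definable in $(\cZ,X)$, and $\Phi(x)$ determines whether $x\in X$. Furthermore,
\begin{equation}\label{eq:subst}
\text{for }c\in[0,k^v)^m,\text{ the value }\Phi(k^vx+c)\text{ depends only on }\Phi(x),\ v\text{ and }c.
\end{equation}
Write $x\sim x'$ if $\Phi(x+d)=\Phi(x'+d)$ for all $d\in\{-1,0,1\}^m$. There are finitely many classes, and by \eqref{eq:subst}
\begin{equation}\label{eq:sim}
x\sim x'\implies\Phi(k^vx+c)=\Phi(k^vx'+c)\quad\text{for all }v\in\N\text{ and }c\in[-k^v,2k^v)^m.
\end{equation}
In particular $x\sim x'$ implies $kx+d\sim kx'+d$ for $d\in[0,k)^m$. So the classes form a finite graph, with an edge labelled $d$ from the class of $x$ to that of $kx+d$.

Call $x$ \textbf{branching} if its class has two different closed walks of the same length. Call $x$ \textbf{tame} if there is $h\neq 0$ such that $\Phi$ is $h$-periodic on each of the boxes
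\[
W_v(x)=k^vx+[-k^v,2k^v)^m,\qquad v\in\N.
\]
By \eqref{eq:sim}, the same $h$ then works for the whole class of $x$.

\medskip\noindent\emph{Case 1: every branching point is tame.} Let $V\subseteq\Z^m\setminus\{0\}$ be finite and non-empty and contain such an $h$ for each branching class. By Lemma \ref{lem:muchnik}, the set $Z=Z(X,V,\rho)$ is infinite for some $\rho$. It is quantifier-free definable in $(\cZ,X)$.

Fix $v_0$ with $k^{v_0}\geq\rho$. If $z\in Z$ and $v\geq v_0$, then $z+[-\rho,\rho]^m\subseteq W_v(\lfloor z/k^v\rfloor)$, where the floor is taken in each coordinate. Hence $\lfloor z/k^v\rfloor$ is not branching. Now suppose that $\|z\|<k^n$ with $n\geq v_0$. Then $z$ is determined by $\lfloor z/k^n\rfloor\in\{-1,0\}^m$, by $z\bmod k^{v_0}$, and by the labelled path through the classes of $\lfloor z/k^v\rfloor$ for $v=n,\dots,v_0$. In the subgraph of non-branching classes, every component is a simple cycle or a single vertex. So the number of such paths is bounded by a polynomial in $n$, and $Z$ is sparse.

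For some $i$, the set $\{|z_i|:z\in Z\}$ is infinite. It is sparse, $k$-recognizable and existentially definable in $(\cZ,X)$. Lemma \ref{lem:sparse} gives (1).

\medskip\noindent\emph{Case 2: some branching point $x_0$ is not tame.} There are $K=k^r$ with $r\geq 1$ and distinct $a,a'\in[0,K)^m$ such that $Kx_0+a\sim x_0\sim Kx_0+a'$. Put
\[
e=a'-a,\qquad a_n=\frac{K^n-1}{K-1}\,a\in[0,K^n)^m,\qquad x_n=K^nx_0+a_n.
\]
Then $x_{n+j}=K^nx_j+a_n$, and $x_n=f(K^n)$ for an affine map $f$. Let $C$ be the set of natural numbers whose base-$K$ digits are $0$ or $1$. Following the two closed walks, we see that $x_j+te\sim x_0$ for all $t\in C$ with $t<K^j$. For such $t$ and for $\|z\|\leq K^n$, \eqref{eq:sim} gives
\begin{equation}\label{eq:limit}
\Phi(x_{n+j}+tK^ne+z)=\Phi(K^n(x_j+te)+a_n+z)=\Phi(x_n+z).
\end{equation}
Taking $t=0$, we see that there is a well-defined function $\Psi$ on $\Z^m$ with
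\begin{equation}\label{eq:psi}
\Psi(z)=\Phi(f(N')+z)\qquad\text{whenever }N'\in K^\N\text{ and }\|z\|\leq N'.
\end{equation}
It is $K$-recognizable by Fact \ref{fact:basic}. Taking $j$ large in \eqref{eq:limit} shows that $\Psi$ satisfies \eqref{eq:rec} in base $K$.

Suppose that $\Psi$ has a period $h\neq 0$. For $c\in[-K^n,2K^n)^m$ we have $\|c-a_n\|\leq K^{n+1}$, and so
\[
\Phi(K^nx_0+c)=\Phi(K^nx_1+c)=\Phi(x_{n+1}+c-a_n)=\Psi(c-a_n).
\]
Thus $\Phi$ is $h$-periodic on $W_{rn}(x_0)$ for every $n$. By \eqref{eq:subst} it is $k^ih$-periodic on $W_{rn+i}(x_0)$ for $0\leq i<r$. Since boxes are convex, it is $Kh$-periodic on every $W_v(x_0)$. This contradicts the choice of $x_0$. So $\Psi$ has no non-zero period.

By Proposition \ref{prop:rec} and Lemma \ref{lem:base}, there is a quantifier-free formula $\theta$ of $(\cZ,\Psi)$ such that $\exists\bar z\,\theta(y,q,\bar z)$ is equivalent to $q\mid y$ for all $q\in k^\N$ and $y\in\N$. By Lemma \ref{lem:pump}(2) there is an integer $c$ such that for $y,q\leq N$ it suffices to consider $\|\bar z\|\leq cN$. Then all arguments of $\Psi$ in $\theta$ have norm at most $k^{i_0}N$, for some constant $i_0$.

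If $N\in k^\N$, exactly one of the numbers $N'=k^iN$ with $i_0\leq i<i_0+r$ is a power of $K$. It is singled out by the condition $N'\equiv 1\bmod K-1$. Let $\delta(y,q,N)$ state that, for this $N'$ and some $\bar z$ with $\|\bar z\|\leq cN$, the formula $\theta(y,q,\bar z)$ holds with $\Psi(\cdot)$ replaced by $\Phi(f(N')+\cdot)$. This is an existential formula of $(\cZ,X)$, and by \eqref{eq:psi} it satisfies (2).
\end{proof}

\section{Undecidability of the $\exists\forall$-fragment}

We now deduce Theorem A. Throughout this section $k$ and $\ell$ are multiplicatively independent.

\subsection{Coding Diophantine equations}
For $x,y\in\N$, write $x\mid_\ell y$ if $y=\ell^tx$ for some $t\in\N$. An \textbf{$\ell$-system} is a finite set of linear equations with integer coefficients and of conditions $x_i\mid_\ell x_j$, in unknowns that range over $\N$. For prime $\ell$ the following lemma is due to Pheidas \cite{Pheidas}, building on Denef \cite{Denef}. Their method works for every $\ell\geq 2$.

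\begin{lem}\label{lem:pheidas}
It is undecidable whether a given $\ell$-system has a solution.
\end{lem}
\begin{proof}
By the negative solution of Hilbert's tenth problem \cite{Mat}, it suffices to express multiplication by an $\ell$-system with auxiliary unknowns. Inequalities can be expressed, and $P\in\ell^\N$ is $1\mid_\ell P$. We claim that for $P=\ell^t$,
\[
y=Px\iff(\ell x+1)\mid_\ell(\ell y+P)\ \text{ and }\ (\ell x+2)\mid_\ell(\ell y+2P).
\]
The forward implication is clear. Conversely, let $\ell y+P=\ell^a(\ell x+1)$ and $\ell y+2P=\ell^b(\ell x+2)$. Subtracting gives
\[
(\ell x+1)(\ell^a-\ell^b)=\ell^b-\ell^t.
\]
If $a>b$, the left side is at least $\ell^b$ and the right side is smaller. If $a<b$, then $t>b$, and after division by $\ell^a$ the two sides are congruent to $1$ and $0$ modulo $\ell$. Hence $a=b=t$, and $y=Px$.

So we may multiply by powers of $\ell$. Now $u=xy$ if and only if there are $P_0,P,Q\in\ell^\N$ and $z,z',w,w'\in\N$ such that
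\begin{align*}
x&<P_0, & (P-1)z&=Q-1, & z&=x+(P-1)z',\\
P_0y+u+1&<P, & (P-1)w&=(Q-1)y, & w&=u+(P-1)w'.
\end{align*}
Indeed, these conditions give $w=zy$ and thus $u\equiv xy\bmod P-1$, while $u$ and $xy$ both lie in $[0,P-1)$. For the converse, take $P_0$ and $P$ large, $Q=P^x$, $z=1+P+\dots+P^{x-1}$ and $w=zy$.
\end{proof}

\subsection{Coding solutions by powers}
The next lemma lets us prescribe a block of base-$k$ digits, at the same positions, in several powers of $\ell$. As in \cite{HS}, the proof combines nested intervals with Kronecker's theorem \cite[Theorem 439]{HW}, by which $\ell^\N k^{-\N}$ is dense in $\R_{>0}$.

\begin{lem}\label{lem:realize}
Let $r_1,\dots,r_s,t\in\N$. There are $U\leq Q$ in $k^\N$ and $L_1,\dots,L_s\in\ell^\N$ such that, for every $i$ and each $W\in\{U,Q\}$,
\[
(L_i\bmod Q)-(L_i\bmod U)=r_iU\qquad\text{and}\qquad\ell^t\,(L_i\bmod W)<W.
\]
\end{lem}
\begin{proof}
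Choose $T$ with $k^T\geq\ell^t(r_i+1)$ for all $i$, and let $I_i\subseteq(0,1)$ be the real interval $k^{-T}(r_i,r_i+\ell^{-t})$. Choose $S$ with $\ell^Sk^{-T}\ell^{-t}\geq 2$. We construct open intervals $J_1\supseteq\dots\supseteq J_s$ such that $\ell^{(i-1)S}J_i$ is an integer translate of $I_i$. Put $J_1=I_1$. Given $J_i$, the interval $\ell^{iS}J_i$ has length at least $2$. So it contains an integer translate of $I_{i+1}$, and this yields $J_{i+1}$.

By density there are $w\in\N$ and $v\geq T$ with $\ell^w/k^v\in J_s$. Put $Q=k^v$, $U=k^{v-T}$ and $L_i=\ell^{w+(i-1)S}$. Then $L_i\bmod Q=r_iU+\varepsilon_i$ with $0<\varepsilon_i<\ell^{-t}U$. Hence $L_i\bmod U=\varepsilon_i$, and $\ell^t(L_i\bmod Q)<\ell^t(r_i+1)U\leq Q$.
\end{proof}

\begin{proof}[Proof of Theorem A]
It suffices to treat the structure $(\cZ,X,Y)$. Apply Theorem B to $X$ in base $k$ and to $Y$ in base $\ell$. If (1) holds for both, substitute the existential definitions of $k^\N$ and $\ell^\N$ into the sentences of Fact \ref{fact:reid}. They occur positively for the existential variables and negatively for the universal ones. So we obtain $\exists\forall$-sentences, and we are done.

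Otherwise we may assume by symmetry that (2) holds for $X$, with the formula $\delta$. For $W\leq N$ in $k^\N$ and $y\in[0,N]$, the relation $\rho=y\bmod W$ is then expressed by the existential formula
\begin{equation}\label{eq:mod}
0\leq\rho<W\ \wedge\ \rho\leq y\ \wedge\ \delta(y-\rho,W,N).
\end{equation}
Whichever alternative holds for $Y$, there is an existential formula $\chi(y,L,L')$ such that for all $L\leq L'$ in $\ell^\N$,
\begin{equation}\label{eq:chi}
\ell^\N\cap[L,L']\ \subseteq\ \{y:\chi(y,L,L')\}\ \subseteq\ L\Z\cap[L,L'].
\end{equation}
Indeed, (1) lets us define the set on the left, and (2) the set on the right.

Let an $\ell$-system be given, with unknowns $x_1,\dots,x_d$ and conditions $x_{\mu(i)}\mid_\ell x_{\nu(i)}$ for $i=1,\dots,s$. Let $\varphi$ be the sentence stating that there are
\[
U\leq Q\leq N\text{ in }k^\N,\qquad L_i\leq L_i'\text{ in }\ell^\N\cap[0,N]\ \ (i=1,\dots,s),\qquad z_1,\dots,z_d\in[0,N]
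\]
with the following properties:
\begin{enumerate}[(a)]
\item $z_j\bmod U=0$ for all $j$, and $\sum_ja_jz_j=a_0U$ for each equation $\sum_ja_jx_j=a_0$ of the system;
\item for every $i$,
\[
(L_i\bmod Q)-(L_i\bmod U)=z_{\mu(i)}\quad\text{and}\quad(L_i'\bmod Q)-(L_i'\bmod U)=z_{\nu(i)};
\]
\item for every $i$ and each $W\in\{U,Q\}$, there is no $y$ with $\chi(y,L_i,L_i')$ and $\ell\,(y\bmod W)\geq W$.
\end{enumerate}
All remainders are expressed by \eqref{eq:mod}. Membership in $k^\N$ and in $\ell^\N$ is $\exists\forall$-definable by Theorem B. Conditions (a) and (b) are existential, and (c) is universal. So $\varphi$ is an $\exists\forall$-sentence, and it is computable from the system. By Lemma \ref{lem:pheidas}, it remains to show that $\varphi$ holds if and only if the system has a solution.

Suppose that $\varphi$ holds. Put $x_j=z_j/U$. By (a), these are natural numbers that satisfy the linear equations. Fix $i$ and $W\in\{U,Q\}$. By \eqref{eq:chi} and (c), every power $y$ of $\ell$ in $[L_i,L_i']$ satisfies $\ell(y\bmod W)<W$, and therefore $(\ell y)\bmod W=\ell(y\bmod W)$. By induction,
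\[
L_i'\bmod W=(L_i'/L_i)\,(L_i\bmod W).
\]
Now (b) gives $x_{\nu(i)}=(L_i'/L_i)\,x_{\mu(i)}$, and so $x_{\mu(i)}\mid_\ell x_{\nu(i)}$.

Conversely, let $x_1,\dots,x_d$ be a solution, with $x_{\nu(i)}=\ell^{t_i}x_{\mu(i)}$. Apply Lemma \ref{lem:realize} with $r_i=x_{\mu(i)}$ and some $t$ larger than all $t_i$. Put $L_i'=\ell^{t_i}L_i$ and $z_j=x_jU$, and take $N\in k^\N$ large. Then (a) holds. For $W\in\{U,Q\}$ and $1\leq\lambda\leq\ell^{t_i}$ we have $\ell\lambda(L_i\bmod W)<W$, and hence
\[
(\lambda L_i)\bmod W=\lambda\,(L_i\bmod W)<W/\ell.
\]
Together with \eqref{eq:chi} this gives (c). The cases $\lambda=1$ and $\lambda=\ell^{t_i}$ give (b). Thus $\varphi$ holds.
\end{proof}

\section{Conclusion and open questions}

\subsection{Optimality} Theorem A holds for all admissible pairs, and by \cite{KLNOW} its two blocks cannot be reduced to one. The next example shows that alternative (2) cannot be dropped from Theorem B.

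\begin{ex}\label{ex:val}
Let $X$ be the set of positive integers whose $2$-adic valuation is even. It is $2$-recognizable and not definable in $\cZ$. We claim that every infinite subset of $\N$ that is existentially definable in $(\cZ,X)$ contains an infinite arithmetic progression. In particular, $2^\N$ is not existentially definable.

To see this, write every atomic formula as $t>0$, $t=0$ or $t\in X$, where $t$ is an affine form. We may assume that the set is the projection to the first coordinate of the solution set of a conjunction of literals, and that this conjunction fixes the sign of each form that occurs. Replacing $t>0$ by $t\geq 1$ and $t<0$ by $t\leq-1$, the sign conditions define a rational polyhedron on which the first coordinate is unbounded above. So this polyhedron has an integer recession direction $h$ with $h_1>0$. Take a solution $\bar x$. If $n$ is large, then for every $j\in\N$ each form has the same sign and the same $2$-adic valuation at $\bar x+2^njh$ as at $\bar x$. All these points are therefore solutions.
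\end{ex}

\noindent Two blocks are the exact threshold for such sets as well. Let $X$ be as in the example, and let $Y$ be its analogue for the prime $3$. Both sets and their complements are existentially definable in B\"uchi arithmetic with the bases $2$ and $3$. By a theorem of Nieuwveld \cite{Nieuwveld}, the existential fragment of $\mathrm{FO}(\N,+,X,Y)$ is therefore decidable, while the $\exists\forall$-fragment is undecidable by Theorem A. We do not determine all pairs whose existential fragment is decidable. As pointed out in \cite{Nieuwveld}, even the question whether $X$ and $Y$ intersect includes open problems on the digits of powers.

\subsection{The number of variables} For a given pair $X,Y$, the undecidable sentences of $(\cZ,X,Y)$ can be taken to have a fixed quantifier prefix. The prefix in Fact \ref{fact:reid} is fixed, and in Lemma \ref{lem:pheidas} one may start from a single Diophantine equation with a parameter. However, the length of the prefix depends on the pair, for instance through the number $b$ of summands in the proof of Proposition \ref{prop:rec}.

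\begin{ques}
Are there absolute constants $n_1$ and $n_2$ such that, for all $k,\ell,X,Y$ as in Theorem A, the $\exists^{n_1}\forall^{n_2}$-fragment of the theory of $(\cZ,X,Y)$ is undecidable?
\end{ques}

\end{document}
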